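\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbh}{\mathbb H}
\newcommand{\bbf}{\mathbb F}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calE}{\mathcal E}

\title[Body-attitude alignment in every dimension]{Ground states and the first-order transition for body-attitude alignment in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a free energy on the rotation group $SO(n)$ in which the Boltzmann entropy competes with a quadratic attraction of strength $\kappa$. It models rigid bodies that align their attitudes in the presence of noise, and it is also the mean-field free energy of the principal chiral model. Its phase diagram was known in dimensions two and three. We find the ground states for every $n\geq3$ and every $\kappa$. There is exactly one phase transition. It occurs at a value $\kappa_c\in(n-2,n)$, it is of first order, and beyond it the mean attitude of every ground state is a positive multiple of a rotation. We also list all equilibria for $\kappa\leq n$. For $n\geq5$ we exhibit metastable states, absent in dimension three, whose mean attitude has negative determinant. The form of the ground states is obtained for the other classical compact groups as well.
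\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper determines the ground states of the free energy
\begin{equation}
\label{eqn:energy}
E[\rho]=\int_{SO(n)}\rho\log\rho\,\rd A+\frac{\kappa}{4}\iint_{SO(n)\times SO(n)}\|A-B\|^2\rho(A)\rho(B)\,\rd A\,\rd B
\end{equation}
among probability densities $\rho$ on $SO(n)$. Here $\rd A$ is the Haar probability measure, $\|\cdot\|$ is the norm of the inner product $\langle A,B\rangle=\tr(A^TB)$, and $\kappa>0$ is the interaction strength. Unless stated otherwise, $n\geq3$.

A rotation describes the attitude of a rigid body. The entropy in \eqref{eqn:energy} accounts for noise, and the second term rewards bodies with similar attitudes. Flocking models of this kind go back to Degond, Frouvelle and Merino-Aceituno \cite{DFM}. The same functional arises in statistical physics as the mean-field free energy of spins with values in a compact matrix group, known as the principal chiral model. In that literature, and in the related mean-field theory of lattice gauge fields, the mean field is customarily \emph{assumed} to be a multiple of the identity, up to symmetries \cite{DZ,KSS}.

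For $n=2$ one recovers the dipolar model on the circle, whose transition is continuous \cite{FS,FL}. Related energies on circles and spheres remain an active subject; see for instance \cite{FP2,MR}. The case $n=3$ was solved by Degond, Diez, Frouvelle and Merino-Aceituno \cite{DDFM} and by Frouvelle \cite{Fr}, and these are the works closest to ours. They found all equilibria, decided their stability, and showed that the transition is of first order. Unit quaternions turn that case into the Maier--Saupe model on $\mathbb S^3$, for which the results of Wang and Hoffman \cite{WH} are available. This device is special to low dimension. Body-attitude models in arbitrary dimension were developed in \cite{DDF}, with the mean attitude normalized to be a rotation, which removes the transition. To our knowledge, neither the form of the ground states of \eqref{eqn:energy} nor the number of its transitions was known for general $n$.

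Our plan of attack is taken from the study by Fetecau and Park \cite{FP} of aggregation with fast diffusion on the sphere. A quadratic attraction sees a density only through its centre of mass. They use this to reduce the candidates to a one-parameter family, and then solve the self-consistency equation for $\kappa$ instead of for the parameter. All bifurcations are then encoded in the shape of one function $H$, through the equation $H=\kappa^{-1}$. They obtain this shape from special function identities and Chebyshev's inequality, and they rank the branches by differentiating their energies in $\kappa$.

Two steps of this scheme have to be rebuilt on $SO(n)$. First, the centre of mass is now a matrix, and symmetry leaves $n$ singular values to be determined instead of one length. We reduce them to one by showing that the partition function has positive Taylor coefficients in the basic invariants of the matrix. This is read off from a differential system due to James \cite{Ja} and Muirhead \cite{Mu}. Second, $H$ is a logarithmic derivative of a determinant whose size grows with $n$. We express it through one solution of the discrete Painlev\'e II equation, using identities known from random matrix theory \cite{AvM,BR,Hi,PS,TW}. From the resulting differential equation we deduce that $H$ has a single critical point. The classical identities are rederived in the appendices in the form we need.

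We obtain three critical values, which satisfy
\[
n-2<\kappa_2<\kappa_c<\kappa_1=n.
\]
The uniform distribution is the only equilibrium exactly when $\kappa<\kappa_2$. It is a ground state exactly when $\kappa\leq\kappa_c$, and it is stable exactly when $\kappa<\kappa_1$. For $\kappa>\kappa_c$ the ground states form one copy of $SO(n)$, and their centres of mass are positive multiples of rotations. The jump of the order parameter at $\kappa_c$ is bounded below independently of $n$. One feature of dimension three does not persist: for $n\geq5$ there are additional stable equilibria, whose centres of mass are multiples of improper orthogonal matrices.

Section \ref{sect:cp} reduces the minimization to a one-parameter family and describes the critical points. Section \ref{sect:bif} locates $\kappa_1$ and $\kappa_2$ and follows the branches of equilibria (Propositions \ref{prop:bif} and \ref{prop:improper}). Section \ref{sect:min} contains the main result (Theorem \ref{thm:main}), with consequences for the other classical groups and for the relaxation dynamics. Three longer proofs are placed in the appendices.

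\section{Admissible class and critical points of the energy}
\label{sect:cp}

Let $c_\rho=\int A\rho(A)\,\rd A\in\bbr^{n\times n}$ be the centre of mass of $\rho$, and let $\rhou\equiv1$. Since $\|A-B\|^2=2n-2\langle A,B\rangle$ and $c_{\rhou}=0$,
\begin{equation}
\label{eqn:energy-c}
E[\rho]-E[\rhou]=\int\rho\log\rho\,\rd A-\frac\kappa2\|c_\rho\|^2.
\end{equation}
For $J\in\bbr^{n\times n}$ define
\[
Z(J)=\int_{SO(n)}e^{\langle J,A\rangle}\rd A,\qquad M_J(A)=\frac{e^{\langle J,A\rangle}}{Z(J)},\qquad V(J)=\frac{\|J\|^2}{2\kappa}-\log Z(J).
\]
An \emph{equilibrium} is a solution of the Euler--Lagrange equation $\rho=M_{\kappa c_\rho}$. Because $c_{M_J}=\nabla\log Z(J)$, the equilibria are the densities $M_J$ with $\nabla V(J)=0$, and then $J=\kappa c_{M_J}$. We call an equilibrium \emph{stable} if it is a local minimizer of $E$ in the $L^1$ topology, and \emph{unstable} otherwise. A \emph{ground state} is a global minimizer.

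\subsection{Admissible class}

We begin with a standard reduction to finite dimensions; compare \cite{BC,Fr}.

\begin{lemma}
\label{lem:reduction}
The ground states are the densities $M_J$ for which $J$ is a global minimizer of $V$. An equilibrium $M_J$ is stable if and only if $J$ is a local minimizer of $V$, and its energy is $E[\rhou]+V(J)$.
\end{lemma}

\begin{proof}
From \eqref{eqn:energy-c} we get the two identities
\begin{align*}
E[\rho]-E[\rhou]&=V(\kappa c_\rho)+\int\rho\log\frac{\rho}{M_{\kappa c_\rho}}\,\rd A,\\
E[M_J]-E[\rhou]&=V(J)-\frac{1}{2\kappa}\|J-\kappa c_{M_J}\|^2.
\end{align*}
The relative entropy in the first line is nonnegative and vanishes only if $\rho=M_{\kappa c_\rho}$. The function $V$ attains its minimum because $\log Z(J)\leq\sqrt n\|J\|$. Hence $\min E=E[\rhou]+\min V$, and the minimizers correspond as stated. The local statement follows from the same identities and the continuity of $\rho\mapsto\kappa c_\rho$ and $J\mapsto M_J$.
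\end{proof}

Let $x_1,\dots,x_n\geq0$ be the eigenvalues of $JJ^T$, let $e_k$ be their elementary symmetric polynomials, and put $p=\det J$. Thus $e_1=\|J\|^2$ and $e_n=p^2$. We set $e_0=1$ and $e_k=0$ for $k<0$. Superscripts in $e_k^{(i)}$ and $e_k^{(i,j)}$ indicate omitted variables.

\begin{lemma}[Positivity of the coefficients]
\label{lem:positive}
There is an entire function $F$ of $n$ variables, all of whose Taylor coefficients at the origin are strictly positive, such that
\[
Z(J)=F(e_1,\dots,e_{n-1},p).
\]
Moreover, $F(0)=1$, $\partial_1F(0)=1/(2n)$ and $\partial_pF(0)=1/n!$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:positive}.
\end{proof}

\begin{lemma}[Isotropy]
\label{lem:isotropy}
Let $J\neq0$ and $t=\|J\|/\sqrt n$. Then $V(J)\geq V(tI)$, with equality if and only if $J=t\Lambda$ for some $\Lambda\in SO(n)$.
\end{lemma}

\begin{proof}
Maclaurin's inequalities give $0\leq e_k\leq\binom nkt^{2k}$ and $|p|\leq t^n$. So every monomial in $(e_1,\dots,e_{n-1},p)$ is at most its value at $tI$. Keeping only the monomial $p$, we find
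\[
Z(tI)-Z(J)\geq\frac{t^n-p}{n!}\geq0.
\]
Equality forces $p=t^n$. By the inequality of arithmetic and geometric means, this means $JJ^T=t^2I$ and $\det J>0$. The converse follows from the invariance of the Haar measure.
\end{proof}

The admissible class for ground states is therefore $\{M_{t\Lambda}: t\geq0,\ \Lambda\in SO(n)\}$.

\subsection{Critical points of the energy}

Every $J$ can be written as $PDQ$ with $P,Q\in SO(n)$ and $D=\diag(d_1,\dots,d_n)$. If $\det J\geq0$, we may take $d_1\geq\dots\geq d_n\geq0$. We have $Z(PDQ)=Z(D)$. Also $\nabla Z(D)$ is diagonal, since $Z$ is invariant under conjugation by diagonal sign matrices. Writing $m_i=\partial_{d_i}\log Z(D)$, we see that $J$ is critical exactly when $m_i=d_i/\kappa$ for all $i$.

By Lemma \ref{lem:positive}, with $x_i=d_i^2$,
\begin{equation}
\label{eqn:mi}
Z\,m_i=2d_i\sum_{k=1}^{n-1}e_{k-1}^{(i)}\,\partial_kF+\partial_pF\prod_{l\neq i}d_l.
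\end{equation}
Since $e_{k-1}^{(j)}-e_{k-1}^{(i)}=(x_i-x_j)e_{k-2}^{(i,j)}$, it follows that for $d_id_j\neq0$,
\begin{equation}
\label{eqn:mij}
\frac{m_j}{d_j}-\frac{m_i}{d_i}=\frac{x_i-x_j}{Z}\left(2\sum_{k=2}^{n-1}e_{k-2}^{(i,j)}\,\partial_kF+\frac{p\,\partial_pF}{x_ix_j}\right).
\end{equation}
When $p\geq0$, the bracket is at least $2\partial_2F>0$. Let $\Pi_k$ denote the diagonal matrix with $k$ ones followed by $n-k$ zeros.

\begin{lemma}[Nonnegative determinant]
\label{lem:detplus}
Let $J\neq0$ be a critical point of $V$ with $\det J\geq0$. Then $J=tP\Pi_kQ$ with $t>0$, $P,Q\in SO(n)$, and either $k=n$ or $1\leq k\leq n-2$. In the second case $M_J$ is unstable.
\end{lemma}

\begin{proof}
At a critical point the left side of \eqref{eqn:mij} vanishes, so all nonzero $d_i$ are equal. If the rank were $n-1$, then \eqref{eqn:mi} would give $m_n>0=d_n/\kappa$, which is impossible.

For $1\leq k\leq n-2$, replace $(d_1,d_n)=(t,0)$ by $(t\cos\phi,t\sin\phi)$ with $\phi>0$ small. This keeps $e_1$ fixed and keeps $p=0$. It does not decrease any $e_j$, and it strictly increases $e_2$. Hence $Z$ increases and $V$ decreases.
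\end{proof}

\begin{lemma}[Nonpositive determinant]
\label{lem:detminus}
If $J\neq0$ and $\det J\leq0$, then
\[
\langle J,\nabla\log Z(J)\rangle<\frac{\|J\|^2}{n}.
\]
In particular, such a matrix can be a critical point of $V$ only if $\kappa>n$.
\end{lemma}

\begin{proof}
The inequality is proved in Appendix \ref{app:detminus}. At a critical point its left side equals $\|J\|^2/\kappa$.
\end{proof}

\subsection{Uniform distribution}

The density $\rhou=M_0$ is an equilibrium for every $\kappa$. Lemma \ref{lem:positive} gives
\begin{equation}
\label{eqn:V0}
V(J)=\frac12\left(\frac1\kappa-\frac1n\right)\|J\|^2+O(\|J\|^3).
\end{equation}
So $\rhou$ is stable for $\kappa<\kappa_1$ and unstable for $\kappa>\kappa_1$, where
\[
\kappa_1:=n.
\]
The borderline case is decided in the next section.

\section{Critical values of $\kappa$ and phase transitions}
\label{sect:bif}

\subsection{Bifurcation from the uniform distribution}

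For $t>0$ set
\[
\ell(t)=\log Z(tI)=\log\int_{SO(n)}e^{t\tr A}\,\rd A,\qquad H(t)=\frac{\ell'(t)}{nt}.
\]
The derivatives $\ell'$ and $\ell''$ are the mean and the variance of $\tr A$ under $M_{tI}$. Hence $\ell''>0$ and $0<\ell'<n$, and $\ell'(t)\to n$ as $t\to\infty$. In particular $0<H(t)<1/t$. At $D=tI$ all the $m_i$ equal $\ell'(t)/n$, so $M_{t\Lambda}$ is an equilibrium if and only if
\begin{equation}
\label{eqn:Hkappa}
H(t)=\kappa^{-1}.
\end{equation}
We also record that
\begin{equation}
\label{eqn:Vray}
\frac{\rd}{\rd t}V(tI)=nt\left(\kappa^{-1}-H(t)\right).
\end{equation}

\begin{lemma}
\label{lem:toeplitz}
There are real analytic functions $v_0\equiv1,v_1,v_2,\dots$ on $\bbr$ with the following properties. For $k\geq1$ we have $0<v_k(t)<1$ when $t>0$, $v_k(t)=t^k/k!+O(t^{k+2})$ as $t\to0$, and
\begin{equation}
\label{eqn:vk}
v_k'=(1-v_k^2)(v_{k-1}-v_{k+1}),\qquad kv_k=t(1-v_k^2)(v_{k-1}+v_{k+1}).
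\end{equation}
Furthermore,
\begin{equation}
\label{eqn:ellv}
t\ell'(t)=tv_{n-1}(t)+2\int_0^ts\left(1-v_{n-1}(s)^2\right)\rd s.
\end{equation}
\end{lemma}

\begin{proof}
See Appendix \ref{app:toeplitz}.
\end{proof}

It follows that
\begin{equation}
\label{eqn:expansion}
\ell(t)=\frac{t^2}{2}+\frac{t^n}{n!}+O(t^{n+2}),\qquad H(t)=\frac1n+\frac{t^{n-2}}{n!}+O(t^n).
\end{equation}
Thus the branch \eqref{eqn:Hkappa} leaves $\rhou$ at $\kappa=\kappa_1$, in the direction of decreasing $\kappa$. At $\kappa=\kappa_1$ we have $V(tI)<0$ for small $t>0$, so $\rhou$ is unstable there.

\subsection{Second critical value $\kappa=\kappa_2$}

The next lemma shows that the branch turns exactly once.

\begin{lemma}[Shape of $H$]
\label{lem:H}
There is $t_*>0$ such that $H'>0$ on $(0,t_*)$ and $H'<0$ on $(t_*,\infty)$. Moreover,
\[
t_*>\tfrac13\sqrt{n(n-2)},\qquad \frac1n<H(t_*)<\frac{n+1}{n(n-1)}.
\]
\end{lemma}

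\begin{proof}
Put $N=n-1\geq2$ and
\[
v=v_N,\qquad b=v_{N+1},\qquad q=1-v^2,\qquad w=tv'+2tq.
\]

\emph{Step 1: A closed system for $v$ and $w$.} Combining the two relations in \eqref{eqn:vk} gives
\[
tv'=Nv-2tqb,\qquad tb'=-(N+1)b+2t(1-b^2)v.
\]
Differentiate the first equation and insert the second:
\[
(tv')'=N(v'+2qb)+4vb\,(tv'+tqb)-4tqv.
\]
After eliminating $b$ by $2tqb=Nv-tv'$, this becomes
\[
(tv')'=\frac{v\,(N^2-t^2v'^2)}{tq}-4tqv.
\]
Since $w'=(tv')'+2q-4tvv'$, we can complete the square and obtain
\begin{equation}
\label{eqn:vw}
tv'=w-2tq,\qquad tw'=\frac{v}{q}\,(N^2-w^2)+2tq.
\end{equation}
By \eqref{eqn:vk} we also have $w=tq\,(2+v_{N-1}-v_{N+1})$, so $0<w<3t$ for $t>0$.

\smallskip
\emph{Step 2: A function with at most one zero.} Define
\[
y=N^2-q-w^2.
\]
Then $y(0)=N^2-1>0$. From \eqref{eqn:vw},
\[
ty'=2v\,tv'-2w\,tw'=-\frac{2vw}{q}\,y-4tq\,(v+w).
\]
So $y'<0$ at every positive zero of $y$. Consequently $y$ has at most one positive zero, and it is negative after that zero.

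\smallskip
\emph{Step 3: The sign of $H'$.} By \eqref{eqn:ellv}, $(t\ell')'=v+w$. Set
\[
g=nt^3H'=t^2\ell''-t\ell'=t(v+w)-2t\ell'.
\]
Then $g(0)=0$, and \eqref{eqn:vw} gives
\[
g'=tv'+tw'-v-w=\frac vq\,y.
\]
The function $g$ must take a negative value, because $H$ is positive and tends to $0$ at infinity. Hence $y$ does have a zero $t_0$, and $g$ increases strictly on $(0,t_0)$ and decreases strictly afterwards. It follows that $g$ has exactly one positive zero $t_*>t_0$, where it changes sign from positive to negative.

\smallskip
\emph{Step 4: The bounds.} At $t_0$ we have $9t_0^2>w^2=N^2-q>n(n-2)$. Next, $H(t_*)>H(0+)=1/n$. Finally, \eqref{eqn:ellv} gives $nH<1+v/t$, and \eqref{eqn:vk} gives $v/t<2/N$.
\end{proof}

We define
\[
\kappa_2:=\frac{1}{H(t_*)},\qquad\text{so that}\qquad n-2<\frac{n(n-1)}{n+1}<\kappa_2<\kappa_1.
\]
For $\kappa>\kappa_2$, let $t_\kappa$ be the unique solution of \eqref{eqn:Hkappa} in $(t_*,\infty)$. It is analytic and strictly increasing in $\kappa$. It tends to $t_*$ as $\kappa\searrow\kappa_2$, and to infinity as $\kappa\to\infty$.

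\begin{proposition}[Branches of equilibria]
\label{prop:bif}
Let $n\geq3$. The uniform distribution is stable if and only if $\kappa<\kappa_1$. In addition:

\noindent a) The equilibria $M_J$ with $\det J>0$ are the densities $M_{t\Lambda}$, with $\Lambda\in SO(n)$ arbitrary and $t$ as follows.
\begin{itemize}
\item For $\kappa<\kappa_2$ there is no such equilibrium.
\item For $\kappa=\kappa_2$ the only value is $t_*$, and it is unstable.
\item For $\kappa_2<\kappa<\kappa_1$ there are two values $\tilde t_\kappa<t_*<t_\kappa$. The smaller is unstable and the larger is stable. As $\kappa\nearrow\kappa_1$, $\tilde t_\kappa\searrow0$.
\item For $\kappa\geq\kappa_1$ the only value is $t_\kappa$, and it is stable.
\end{itemize}

\noindent b) For $\kappa\leq\kappa_1$ there are no equilibria besides these and $\rhou$. In particular, $\rhou$ is the only equilibrium if and only if $\kappa<\kappa_2$.

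\noindent c) For $\kappa>\kappa_1$ there are equilibria $M_J$ with $J$ of each rank $1\leq k\leq n-2$, and none of rank $n-1$. All of them are unstable.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eqn:V0} and \eqref{eqn:expansion}.

a) Lemma \ref{lem:detplus} gives the form of $J$, and Lemma \ref{lem:H} counts the solutions of \eqref{eqn:Hkappa}. By Lemma \ref{lem:isotropy}, $t\Lambda$ is a local minimizer of $V$ if and only if $t$ is a local minimizer of $s\mapsto V(sI)$. By \eqref{eqn:Vray}, this happens exactly when $t>t_*$.

b) This follows from part a) and Lemma \ref{lem:detminus}.

c) At $D=t\Pi_k$ with $k\leq n-2$, formula \eqref{eqn:mi} shows that $m_1=\dots=m_k$ and that the other $m_i$ vanish. So $D$ is critical when $m_1/t=\kappa^{-1}$. The ratio $m_1/t$ is continuous in $t$, with limit $1/n$ at $0$ and limit $0$ at infinity. This gives existence, and the rest is Lemma \ref{lem:detplus}.
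\end{proof}

\begin{remark}
For $n=3$, our $\kappa$ is half of the density parameter of \cite{DDFM,Fr}, so $\kappa_1=3$ corresponds to the threshold $6$ found there.
\end{remark}

\subsection{Stable equilibria with negative determinant}

In dimension three, the only stable equilibria are $\rhou$ and $M_{t_\kappa\Lambda}$ \cite{DDFM,Fr}. The corresponding statement is false from dimension five on. Let $R=\diag(1,\dots,1,-1)$.

\begin{proposition}
\label{prop:improper}
Let $n\geq5$. There is $\varepsilon>0$ such that, for each $\kappa\in(\kappa_1,\kappa_1+\varepsilon)$, there exists $t>0$ for which the densities $M_{t\Lambda R}$, $\Lambda\in SO(n)$, are stable equilibria. They are not ground states.
\end{proposition}

\begin{proof}
We first compare matrices of equal norm. Suppose that $\det J<0$, that $\tau=\|J\|/\sqrt n\leq1$, and that $x_i/\tau^2\in[1/2,2]$ for all $i$. Put
\[
\delta=\binom n2\tau^4-e_2=\frac12\sum_i(x_i-\tau^2)^2.
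\]
On the simplex $\sum_ix_i=n\tau^2$, a smooth symmetric function has a critical point at the centre. By Taylor's formula and homogeneity,
\[
\Bigl|e_k-\binom nk\tau^{2k}\Bigr|\leq C\tau^{2k-4}\delta\quad(3\leq k\leq n-1),\qquad|p+\tau^n|\leq C\tau^{n-4}\delta,
\]
with constants depending only on $n$. Since $n\geq5$, the mean value theorem applied to $F$ yields
\[
Z(\tau R)-Z(J)\geq\left(\partial_2F(0)-C\tau\right)\delta.
\]
Hence there is $\tau_0>0$ such that $V(J)\geq V(\tau R)$ for all such $J$ with $\tau<\tau_0$.

We now move along the ray through $R$. The matrices $tR$ and $tI$ have the same invariants except for the sign of $p$. Therefore $Z(tR)=Z(tI)-2t^n/n!+O(t^{n+2})$, and \eqref{eqn:expansion} gives
\[
H_-(t):=\frac{1}{nt}\,\frac{\rd}{\rd t}\log Z(tR)=\frac1n-\frac{t^{n-2}}{n!}+O(t^n).
\]
This function is analytic, so $H_-'<0$ on some interval $(0,t_1)$ with $t_1<\tau_0$. Fix $t\in(0,t_1)$ and let $\kappa=1/H_-(t)$. Then
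\[
\frac{\rd}{\rd\tau}V(\tau R)=n\tau\left(H_-(t)-H_-(\tau)\right),
\]
so $\tau\mapsto V(\tau R)$ has a local minimum at $t$. Together with the first part, this shows that $tR$ is a local minimizer of $V$, and so is $t\Lambda R$. These values of $\kappa$ fill an interval $(\kappa_1,\kappa_1+\varepsilon)$. The last claim follows from Lemma \ref{lem:isotropy}.
\end{proof}

\begin{remark}
For $\kappa>\kappa_1$ we do not list all equilibria with $\det J<0$, and we do not count those of a given rank $k\leq n-2$. By Lemma \ref{lem:isotropy}, none of them is a ground state.
\end{remark}

\section{Energy minimizers}
\label{sect:minimizers}\label{sect:min}

We can now rank the branches. For $\kappa>\kappa_2$ write $\rho_{\kappa,\Lambda}=M_{t_\kappa\Lambda}$. Its centre of mass is $s_\kappa\Lambda$, where
\[
s_\kappa=\frac{t_\kappa}{\kappa}=\frac{\ell'(t_\kappa)}{n}.
\]

\begin{theorem}[Ground states in every dimension]
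\label{thm:main}
Let $n\geq3$. There is a number $\kappa_c$ with $n-2<\kappa_2<\kappa_c<\kappa_1=n$ such that the ground states of \eqref{eqn:energy} are exactly
\begin{itemize}
\item the uniform distribution $\rhou$, when $\kappa<\kappa_c$;
\item $\rhou$ and the densities $\rho_{\kappa,\Lambda}$, $\Lambda\in SO(n)$, when $\kappa=\kappa_c$;
\item the densities $\rho_{\kappa,\Lambda}$, $\Lambda\in SO(n)$, when $\kappa>\kappa_c$.
\end{itemize}
The order parameter $s_\kappa$ is analytic and strictly increasing on $(\kappa_2,\infty)$, and it tends to $1$ as $\kappa\to\infty$. The transition at $\kappa_c$ is of first order, with
\[
s_{\kappa_c}>\frac13\sqrt{1-\frac2n}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Two candidates remain.} By Lemmas \ref{lem:reduction} and \ref{lem:isotropy}, the ground states are the densities $M_{t\Lambda}$ for which $t$ minimizes $V(tI)$ on $[0,\infty)$. If $\kappa\leq\kappa_2$, this function is strictly increasing by \eqref{eqn:Vray}, and $\rhou$ is the only ground state. If $\kappa>\kappa_2$, the only possible minimum points are $0$ and $t_\kappa$.

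\smallskip
\emph{Step 2: Comparison of $E[\rhou]$ and $E[\rho_{\kappa,\Lambda}]$.} By Lemma \ref{lem:reduction} and \eqref{eqn:Vray},
\[
\Gamma(\kappa):=E[\rhou]-E[\rho_{\kappa,\Lambda}]=n\int_0^{t_\kappa}t\left(H(t)-\kappa^{-1}\right)\rd t.
\]
The integrand vanishes at the upper limit. Hence, as in the corresponding computation in \cite{FP}, the derivative of $t_\kappa$ drops out:
\[
\Gamma'(\kappa)=\frac{nt_\kappa^2}{2\kappa^2}=\frac n2s_\kappa^2>0.
\]
We have $\Gamma(\kappa_2+)<0$, because $H<\kappa_2^{-1}$ on $(0,t_*)$. We have $\Gamma(\kappa_1)>0$, because $H>\kappa_1^{-1}$ on $(0,t_{\kappa_1})$ by Lemma \ref{lem:H}. So $\Gamma$ has a unique zero $\kappa_c$, and it lies in $(\kappa_2,\kappa_1)$. This proves the list of ground states.

\smallskip
\emph{Step 3: The order parameter.} Analyticity, monotonicity and the limit of $s_\kappa=\ell'(t_\kappa)/n$ follow from those of $\ell'$ and $t_\kappa$. Finally, $s_{\kappa_c}=t_{\kappa_c}/\kappa_c>t_*/n$, and Lemma \ref{lem:H} gives the stated bound.
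\end{proof}

The reduction to one parameter is not specific to $SO(n)$. For a compact group $G$ of real, complex or quaternionic matrices, define $E$, $Z$, $M_J$ and $V$ as before, with the Haar measure of $G$ and $\langle J,A\rangle=\operatorname{Re}\tr(J^*A)$. The next result justifies the customary mean-field ansatz.

\begin{corollary}[Other classical groups]
\label{cor:groups}
Let $G$ be $O(n)$, $U(n)$, $SU(n)$ or $Sp(n)$, with $n\geq2$. For every $\kappa>0$, each ground state has the form $M_{t\Lambda}$ with $t\geq0$ and $\Lambda\in G$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:reduction} holds with the same proof. In the notation of Lemma \ref{lem:general} below, $Z=F_0(e)$ for $O(n)$, $U(n)$ and $Sp(n)$. For $SU(n)$, a Fourier expansion in the phase of the determinant gives
\[
Z(J)=F_0(e)+2\operatorname{Re}\sum_{\nu\geq1}(\det J)^\nu F_\nu(e).
\]
All the $F_\nu$ have positive coefficients. So Maclaurin's inequalities give $Z(J)\leq Z(tI)$ with $t=\|J\|/\sqrt n$. Equality forces $e_2=\binom n2t^4$, that is, $JJ^*=t^2I$. For $SU(n)$ it also forces $\det J=t^n$.
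\end{proof}

We close with the spatially homogeneous BGK equation, studied for $n=3$ in \cite{DDFM}:
\begin{equation}
\label{eqn:bgk}
\partial_\tau\rho=M_{\kappa c_\rho}-\rho,\qquad\rho|_{\tau=0}=\rho_0.
\end{equation}

\begin{corollary}[Relaxation]
Let $n\geq3$, and let $\rho$ solve \eqref{eqn:bgk} on $SO(n)$. If $\kappa<\kappa_2$, then $\rho\to\rhou$ in $L^1$ for every $\rho_0$. If $\kappa>\kappa_1$ and $\det c_{\rho_0}>0$, then $\rho\to\rho_{\kappa,\Lambda}$ in $L^1$, where $\Lambda$ is the orthogonal factor in the polar decomposition of $c_{\rho_0}$.
\end{corollary}

\begin{proof}
The matrix $J=\kappa c_\rho$ solves $\dot J=-\kappa\nabla V(J)$. Since $V$ is coercive, $J$ is bounded and its limit points are critical points of $V$. By Duhamel's formula, $J\to J_\infty$ implies $\rho\to M_{J_\infty}$ in $L^1$. The first claim now follows from Proposition \ref{prop:bif} b).

For the second, write $J(0)=PD(0)Q$ with $P,Q\in SO(n)$ and all $d_i(0)>0$, so that $\Lambda=PQ$. Then $J=PDQ$ for all times, with $\dot d_i=\kappa m_i-d_i$. By \eqref{eqn:mi}, $\dot d_i\geq-d_i$, so the $d_i$ stay positive. By \eqref{eqn:mij}, each $|\log(d_i/d_j)|$ is nonincreasing. Hence every nonzero limit point of $D$ has positive entries, and it equals $t_\kappa I$ by Proposition \ref{prop:bif} a). The origin is not a limit point, because \eqref{eqn:V0} shows that $\|J\|$ increases whenever $J$ is small and nonzero.
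\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:positive}}
\label{app:positive}

We prove a more general statement. Let $n\geq1$, let $\bbf\in\{\bbr,\bbc,\bbh\}$, and put $\beta=\dim_\bbr\bbf$. Let $U_n(\bbf)$ denote $O(n)$, $U(n)$ or $Sp(n)$, respectively. Let $\nu\in\{0,1\}$ if $\bbf=\bbr$, let $\nu\geq0$ be any integer if $\bbf=\bbc$, and let $\nu=0$ if $\bbf=\bbh$. Define
\[
Z_\nu(J)=\int_{U_n(\bbf)}(\det A)^\nu e^{\langle J,A\rangle}\,\rd A,\qquad\gamma_a=2\beta(n-a+1)+4\nu\quad(1\leq a\leq n).
\]
As before, $e=(e_1,\dots,e_n)$ is formed from the eigenvalues $x_i$ of $JJ^*$. The functions below are Bessel functions of matrix argument. In the real case, the system \eqref{eqn:row} and its use in elementary symmetric variables go back to \cite{Ja,Mu}.

\begin{lemma}
\label{lem:general}
We have $Z_\nu(J)=(\det J)^\nu F_\nu(e)$, where $F_\nu$ is entire and all its Taylor coefficients are strictly positive. Moreover,
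\begin{equation}
\label{eqn:extra}
F_\nu-\sum_{a=1}^n\gamma_ae_{a-1}\,\partial_aF_\nu=4e_n\sum_{a,b=1}^ne_{a+b-n-1}\,\partial_a\partial_bF_\nu.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The formal series.} For $P,Q\in U_n(\bbf)$ we have $Z_\nu(PJQ)=(\det PQ)^\nu Z_\nu(J)$, and each homogeneous Taylor polynomial of $Z_\nu$ has the same property. Restrict such a polynomial to diagonal matrices, with real entries if $\bbf=\bbh$. Using diagonal and permutation matrices $P,Q$, we see that it equals $(d_1\cdots d_n)^\nu$ times a symmetric polynomial in the $|d_i|^2$. By the singular value decomposition, it is $(\det J)^\nu$ times a polynomial in $e$. This defines a formal power series $F_\nu$. Until Step 5, all identities are read degree by degree.

The constant term is positive. Clearly $F_0(0)=1$. For $\bbf=\bbr$ we have $F_1(0)=\int\det A\prod_iA_{ii}\,\rd A$. Expanding one factor in $\int(\det A)^2\rd A=1$ and permuting columns gives $F_1(0)=1/n!$. For $\bbf=\bbc$, $F_\nu(0)$ is the coefficient of $t^{n\nu}$ in $Z_\nu(tI)$. This is a positive multiple of $\int(\det A)^\nu(\overline{\tr A})^{n\nu}\rd A$, which is the multiplicity of $\det^\nu$ in $(\bbc^n)^{\otimes n\nu}$ and is therefore positive.

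\smallskip
\emph{Step 2: The differential system.} Let $\Delta_{ij}$ be the Laplacian in the entry $J_{ij}\in\bbf\cong\bbr^\beta$. The rows of $A$ are unit vectors, so $\sum_j\Delta_{ij}Z_\nu=Z_\nu$ for each $i$. We evaluate this at a positive diagonal matrix $D$ and abbreviate $\epsilon_a=e_a^{(i)}$.

For $j\neq i$, insert $s\in\bbf$ in position $(i,j)$ of $D$. The determinant does not change. Only a $2\times2$ block of $JJ^*$ changes: the sum of its eigenvalues grows by $|s|^2$, and their product stays the same. So $e_a$ becomes $e_a+|s|^2e_{a-1}^{(i,j)}$. Since $\sum_{j\neq i}e_{a-1}^{(i,j)}=(n-a)\epsilon_{a-1}$, these entries contribute
\[
2\beta(\det D)^\nu\sum_a(n-a)\epsilon_{a-1}\,\partial_aF_\nu.
\]
For $j=i$ we use $\partial_{x_i}e_a=\epsilon_{a-1}$ and
\[
\Delta_s\bigl(s^\nu\varphi(|s|^2)\bigr)=s^\nu\bigl(4|s|^2\varphi''+(2\beta+4\nu)\varphi'\bigr).
\]
Adding the contributions, we obtain for every $i$
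\begin{equation}
\label{eqn:row}
4x_i\sum_{a,b=1}^n\epsilon_{a-1}\epsilon_{b-1}\,\partial_a\partial_bF_\nu+\sum_{a=1}^n\gamma_a\epsilon_{a-1}\,\partial_aF_\nu=F_\nu.
\end{equation}
In each degree this is a polynomial identity, so it holds for all $x$.

\smallskip
\emph{Step 3: An interpolation formula.} Fix $1\leq k\leq n$. Take $x_1,\dots,x_k$ distinct and $x_{k+1}=\dots=x_n=0$. For $i\leq k$ we then have $\epsilon_a=0$ when $a\geq k$. For a quantity $f$ depending on $i\in\{1,\dots,k\}$, put
\[
\calI[f]=\sum_{i=1}^k\frac{f_i}{\prod_{j\leq k,\,j\neq i}(x_j-x_i)}.
\]
By Lagrange interpolation, $\calI[(-x_i)^m]=\delta_{m,k-1}$ for $0\leq m\leq k-1$. The relation
\begin{equation}
\label{eqn:eps}
x_i\epsilon_{a-1}=e_a-\epsilon_a
\end{equation}
gives $\epsilon_a=\sum_{m=0}^a(-x_i)^me_{a-m}$, and therefore $\calI[\epsilon_a]=\delta_{a,k-1}$. We claim that
\begin{equation}
\label{eqn:hankel}
\calI[\epsilon_a\epsilon_b]=e_{a+b-k+1}\qquad(0\leq a,b\leq k-1).
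\end{equation}
For $1\leq a,b\leq k-1$, apply \eqref{eqn:eps} to each factor in turn:
\begin{equation}
\label{eqn:shift}
\calI[x_i\epsilon_{a-1}\epsilon_{b-1}]=-\calI[\epsilon_a\epsilon_{b-1}]=-\calI[\epsilon_{a-1}\epsilon_b].
\end{equation}
So the left side of \eqref{eqn:hankel} depends only on $a+b$. If $a+b\leq k-1$, it equals $\calI[\epsilon_{a+b}]$, as claimed. If $a+b=k-1+m$ with $1\leq m\leq k-1$, then \eqref{eqn:eps} and $x_i\epsilon_{k-1}=e_k$ show that it equals
\[
\calI[\epsilon_{k-1}\epsilon_m]=\calI[e_m\epsilon_{k-1}-e_k\epsilon_{m-1}]=e_m.
\]
This proves \eqref{eqn:hankel}.

\smallskip
\emph{Step 4: Positivity.} Let $F^{(k)}=F_\nu(e_1,\dots,e_k,0,\dots,0)$. For $k=1$, equation \eqref{eqn:row} says that the coefficients $c_m$ of $F^{(1)}$ satisfy
\[
(m+1)(4m+\gamma_1)\,c_{m+1}=c_m.
\]
They are therefore all positive.

For $k\geq2$, apply $\calI$ to \eqref{eqn:row}. By \eqref{eqn:hankel} and \eqref{eqn:shift}, $\calI[x_i\epsilon_{a-1}\epsilon_{b-1}]=-e_{a+b-k}$ for $a,b<k$. For $a=k$ this quantity equals $e_k\delta_{bk}$. Also $\calI[1]=0$. Hence
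\[
4e_k\,\partial_k^2F^{(k)}+\gamma_k\,\partial_kF^{(k)}=4L_kF^{(k)},\qquad L_k=\sum_{a,b=1}^{k-1}e_{a+b-k}\,\partial_a\partial_b.
\]
The operator $L_k$ does not involve $e_k$. Writing $F^{(k)}=\sum_me_k^mf_m(e_1,\dots,e_{k-1})$, we find
\[
f_0=F^{(k-1)},\qquad(m+1)(4m+\gamma_k)\,f_{m+1}=4L_kf_m.
\]
Now $L_k$ has nonnegative coefficients and contains the term $\partial_1\partial_{k-1}$. So it preserves the class of series with all coefficients strictly positive. Induction on $m$ and then on $k$ shows that $F_\nu=F^{(n)}$ belongs to this class.

\smallskip
\emph{Step 5: Conclusion.} For every $t>0$, the series has positive terms at $e_k=\binom nkt^{2k}$ and sums to $t^{-n\nu}Z_\nu(tI)<\infty$. Hence it is entire. To get \eqref{eqn:extra}, take $k=n$, multiply \eqref{eqn:row} by $\epsilon_{n-1}$, and apply $\calI$, using $x_i\epsilon_{n-1}=e_n$ and \eqref{eqn:hankel}.
\end{proof}

The Haar measure of $SO(n)$ is $(1+\det A)$ times that of $O(n)$. So Lemma \ref{lem:positive} follows from the case $\bbf=\bbr$, with
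\[
F(e_1,\dots,e_{n-1},p)=F_0(e_1,\dots,e_{n-1},p^2)+p\,F_1(e_1,\dots,e_{n-1},p^2).
\]
The three stated values are $F_0(0)=1$, $\partial_1F_0(0)=1/\gamma_1=1/(2n)$ and $F_1(0)=1/n!$.

\section{Proof of Lemma \ref{lem:detminus}}
\label{app:detminus}

Write $\calE f(J)=\langle J,\nabla f(J)\rangle$. We use Lemma \ref{lem:general} with $\bbf=\bbr$ and $\nu=0$, so that $\gamma_k=2(n-k+1)$.

\smallskip
\emph{Step 1: The average over $O(n)$.} The sequences $(x_i)_i$ and $(e_{k-1}^{(i)})_i$ are oppositely ordered. By Chebyshev's inequality,
\[
ke_k=\sum_ix_ie_{k-1}^{(i)}\leq\frac{e_1}{n}\sum_ie_{k-1}^{(i)}=\frac{e_1}{n}\,(n-k+1)\,e_{k-1}.
\]
Combining this with \eqref{eqn:extra}, whose right side is nonnegative, we get
\[
\calE Z_0=2\sum_kke_k\,\partial_kF_0\leq\frac{e_1}{n}\sum_k\gamma_ke_{k-1}\,\partial_kF_0\leq\frac{e_1}{n}\,Z_0.
\]
Let $J\neq0$. If $e_n>0$, the second inequality is strict. If $e_n=0$, the $x_i$ are not all equal, and the first inequality is strict because of the term $k=2$. Thus
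\begin{equation}
\label{eqn:On}
\calE Z_0(J)<\frac{\|J\|^2}{n}\,Z_0(J)\qquad(J\neq0).
\end{equation}
If $\det J=0$, then $Z=Z_0$ along the ray through $J$, and the lemma is proved in this case.

\smallskip
\emph{Step 2: Comparison of the two components of $O(n)$.} Let $\det J<0$ and $J_+=JR$. We duplicate variables in the manner of Ginibre \cite{Gi}. Let $B$ range over $O^-(n)=SO(n)R$ with its invariant probability measure. Then $Z(J)=\int e^{\langle J_+,B\rangle}\rd B$, and
\begin{align*}
W&:=Z(J)\,\calE Z(J_+)-Z(J_+)\,\calE Z(J)\\
&=\int_{O^-(n)}\int_{SO(n)}\langle J_+,A-B\rangle\,e^{\langle J_+,A+B\rangle}\,\rd A\,\rd B.
\end{align*}
Substitute $B=AC$ with $C\in O^-(n)$, and put $K_s=(1+s)I+(1-s)C$. Since $AK_s=A+B+s(A-B)$,
\[
W=\int_{O^-(n)}\frac{\rd}{\rd s}\Big|_{s=0}Z(J_+K_s^T)\,\rd C.
\]
The matrix $K_s^TK_s=2(1+s^2)I+(1-s^2)(C+C^T)$ is even in $s$. Hence so are the invariants $e_k$ of $J_+K_s^T$, and only the determinant contributes to the derivative.

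The matrix $C$ has the eigenvalue $-1$, so $\det K_0=0$. For $s>0$, each eigenvalue of $K_s$ equals $2s$ or $2$, or belongs to a conjugate pair. So $\det K_s\geq0$ for $s>0$. By Lemma \ref{lem:positive},
\[
\frac{\rd}{\rd s}\Big|_{s=0}Z(J_+K_s^T)=\partial_pF(e_1,\dots,e_{n-1},0)\,\det J_+\,\frac{\rd}{\rd s}\Big|_{s=0}\det K_s\geq0,
\]
where the $e_k$ are those of $J_+K_0^T$. Thus $W\geq0$. Since $2Z_0(J)=Z(J)+Z(J_+)$, this means
\[
\frac{\calE Z(J)}{Z(J)}\leq\frac{\calE Z_0(J)}{Z_0(J)},
\]
and \eqref{eqn:On} completes the proof.

\section{Proof of Lemma \ref{lem:toeplitz}}
\label{app:toeplitz}

The relations \eqref{eqn:vk} are known \cite{Hi,PS,TW}, and so is the link between orthogonal group averages and polynomials on the unit circle \cite{BR}. We give the short derivations.

On the unit circle $z=e^{i\theta}$ consider
\[
(f,g)=\frac{1}{2\pi}\int_0^{2\pi}f\,\overline g\,e^{2t\cos\theta}\,\rd\theta.
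\]
Let $\Phi_k$ be the monic orthogonal polynomials. Their coefficients are real and analytic in $t$. Set
\[
h_k=(\Phi_k,\Phi_k),\qquad a_k=\Phi_k(0),\qquad v_k=(-1)^ka_k,\qquad\Phi_k^*(z)=z^k\Phi_k(1/z).
\]
We use the following standard facts \cite[Ch.~1]{Si}. The polynomial $\Phi_k^*$ is orthogonal to $z,\dots,z^k$, and $(\Phi_k^*,\Phi_k^*)=h_k$. For $k\geq1$ we have $|a_k|<1$ and
\begin{equation}
\label{eqn:szego}
\Phi_k=z\Phi_{k-1}+a_k\Phi_{k-1}^*,\quad\Phi_k^*=(1-a_k^2)\Phi_{k-1}^*+a_k\Phi_k,\quad h_k=(1-a_k^2)h_{k-1}.
\end{equation}
Finally, by Heine's formula, $\Phi_k(z)$ is the average of $\det(z-U)$ over $U(k)$ with weight $e^{2t\operatorname{Re}\tr U}$. Hence $v_k=Z_1(2tI)/Z_0(2tI)$ for the group $U(k)$. Lemma \ref{lem:general} shows that $v_k>0$ for $t>0$ and that $v_k=O(t^k)$.

\smallskip
\emph{Step 1: The relations \eqref{eqn:vk}.} From \eqref{eqn:szego},
\[
(\Phi_k^*,\Phi_k)=a_kh_k,\qquad(z\Phi_k,\Phi_k)=-a_ka_{k+1}h_k,\qquad(z\Phi_k,\Phi_k^*)=-a_{k+1}h_k.
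\]
Since $\partial_t\Phi_k$ has degree less than $k$,
\begin{equation}
\label{eqn:hk}
h_k'=((z+z^{-1})\Phi_k,\Phi_k)=2v_kv_{k+1}h_k.
\end{equation}
Taking the logarithmic derivative of $h_k/h_{k-1}=1-v_k^2$ and dividing by $v_k$ gives the first relation.

For the second, integration by parts in $\theta$ gives, for polynomials $f$ and $g$,
\[
(z\partial_zf,g)-(f,z\partial_zg)+t(zf,g)-t(f,zg)=0.
\]
Take $f=\Phi_k$ and $g=\Phi_k^*$. The four inner products are, in order,
\[
0,\qquad ka_kh_k,\qquad-a_{k+1}h_k,\qquad\bigl((1-a_k^2)a_{k-1}-a_k^2a_{k+1}\bigr)h_k,
\]
where the last uses the second formula in \eqref{eqn:szego}. Thus $ka_k=-t(1-a_k^2)(a_{k-1}+a_{k+1})$, which is the second relation. It implies $kv_k=tv_{k-1}+O(t^{k+2})$, and the expansion of $v_k$ follows by induction.

\smallskip
\emph{Step 2: A recursion in the dimension.} We write $\ell_n$ for $\ell$ and allow any $n\geq1$. By the Weyl integration formula, the eigenangles $\theta_1,\dots,\theta_{\lfloor n/2\rfloor}$ have density proportional to $\prod_{j<l}(\cos\theta_j-\cos\theta_l)^2$, multiplied by $\prod_j\sin^2(\theta_j/2)$ if $n$ is odd. By Andr\'eief's identity, $e^{\ell_n}$ is therefore a constant times the Gram determinant of the functions
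\[
z^j+(-1)^nz^{-j},\qquad j=\tfrac n2-1,\ \tfrac n2-2,\ \dots,\qquad j\geq0,
\]
with an extra factor $e^t$ if $n$ is odd. So $e^{\ell_{n+2}-\ell_n}$ is a constant times the squared distance from $z^{n/2}+(-1)^nz^{-n/2}$ to the span of these functions.

After multiplication by $z^{n/2}$, the component orthogonal to that span is
\[
\frac{\Phi_n+(-1)^n\Phi_n^*}{1+v_n}.
\]
Indeed, this polynomial is monic, has the required symmetry, and is orthogonal to $z,\dots,z^{n-1}$. Its squared norm is $2h_n/(1+v_n)$. By \eqref{eqn:hk} and \eqref{eqn:vk},
\begin{align*}
\ell_{n+2}'-\ell_n'&=2v_nv_{n+1}-(1-v_n)(v_{n-1}-v_{n+1})\\
&=v_{n+1}-v_{n-1}+v_{n-1}v_n+v_nv_{n+1}.
\end{align*}
Since $\ell_1'=1=v_0$ and $\ell_2'=h_0'/h_0=2v_1$, induction gives
\begin{equation}
\label{eqn:ellsum}
\ell_n'=v_{n-1}+\sum_{k=0}^{n-2}v_kv_{k+1}.
\end{equation}

\smallskip
\emph{Step 3: Summation.} By \eqref{eqn:vk}, for all $k\geq0$,
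\[
tv_k'=kv_k-2t(1-v_k^2)v_{k+1},\qquad tv_{k+1}'=-(k+1)v_{k+1}+2t(1-v_{k+1}^2)v_k,
\]
the first equation being trivial for $k=0$. Hence $(tv_kv_{k+1})'=2t(v_k^2-v_{k+1}^2)$. Summing over $0\leq k\leq n-2$ and using \eqref{eqn:ellsum}, we get
\[
\bigl(t\ell_n'-tv_{n-1}\bigr)'=2t\,(1-v_{n-1}^2).
\]
Integration from $0$ gives \eqref{eqn:ellv}.

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, Integrals over classical groups, random permutations, Toda and Toeplitz lattices, \emph{Comm. Pure Appl. Math.} 54 (2001), 153--205.

\bibitem{BR} J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences, \emph{Duke Math. J.} 109 (2001), 1--65.

\bibitem{BC} M. Biskup and L. Chayes, Rigorous analysis of discontinuous phase transitions via mean-field bounds, \emph{Comm. Math. Phys.} 238 (2003), 53--93.

\bibitem{DDF} P. Degond, A. Diez and A. Frouvelle, Body-attitude coordination in arbitrary dimension, arXiv:2111.05614.

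\bibitem{DDFM} P. Degond, A. Diez, A. Frouvelle and S. Merino-Aceituno, Phase transitions and macroscopic limits in a BGK model of body-attitude coordination, \emph{J. Nonlinear Sci.} 30 (2020), 2671--2736.

\bibitem{DFM} P. Degond, A. Frouvelle and S. Merino-Aceituno, A new flocking model through body attitude coordination, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 1005--1049.

\bibitem{DZ} J.-M. Drouffe and J.-B. Zuber, Strong coupling and mean field methods in lattice gauge theories, \emph{Phys. Rep.} 102 (1983), 1--119.

\bibitem{FS} I. Fatkullin and V. Slastikov, Critical points of the Onsager functional on a sphere, \emph{Nonlinearity} 18 (2005), 2565--2580.

\bibitem{FP} R. C. Fetecau and H. Park, Ground states and phase transitions for an aggregation model with fast diffusion on sphere, arXiv:2512.18358.

\bibitem{FP2} R. C. Fetecau and H. Park, Stability of equilibria of an aggregation-diffusion energy on sphere, arXiv:2608.26415.

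\bibitem{Fr} A. Frouvelle, Body-attitude alignment: first order phase transition, link with rodlike polymers through quaternions, and stability, in \emph{Recent Advances in Kinetic Equations and Applications}, Springer INdAM Series, Springer, 2021.

\bibitem{FL} A. Frouvelle and J.-G. Liu, Dynamics in a kinetic model of oriented particles with phase transition, \emph{SIAM J. Math. Anal.} 44 (2012), 791--826.

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{Hi} M. Hisakado, Unitary matrix models and Painlev\'e III, \emph{Modern Phys. Lett. A} 11 (1996), 3001--3010.

\bibitem{Ja} A. T. James, A generating function for averages over the orthogonal group, \emph{Proc. Roy. Soc. London Ser. A} 229 (1955), 367--375.

\bibitem{KSS} J. B. Kogut, M. Snow and M. Stone, Mean field and Monte Carlo studies of $SU(N)$ chiral models in three dimensions, \emph{Nuclear Phys. B} 200 (1982), 211--231.

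\bibitem{Mu} R. J. Muirhead, Systems of partial differential equations for hypergeometric functions of matrix argument, \emph{Ann. Math. Statist.} 41 (1970), 991--1001.

\bibitem{MR} K. Mun and M. Rosenzweig, Phase transitions and linear stability for the mean-field Kuramoto--Daido model, arXiv:2602.14954.

\bibitem{PS} V. Periwal and D. Shevitz, Unitary-matrix models as exactly solvable string theories, \emph{Phys. Rev. Lett.} 64 (1990), 1326--1329.

\bibitem{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society,2005.

\bibitem{TW} C. A. Tracy and H. Widom, Random unitary matrices, permutations and Painlev\'e, \emph{Comm. Math. Phys.} 207 (1999), 665--685.

\bibitem{WH} H. Wang and P. J. Hoffman, A unified view on the rotational symmetry of equilibria of nematic polymers, dipolar nematic polymers and polymers in higher dimensional space, \emph{Commun. Math. Sci.} 6 (2008), 949--974.

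\end{thebibliography}

\end{document}
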